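\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Maximal multipliers with fractal dilation sets]
{A short proof of the maximal multiplier theorem of Lee and Seo for fractal dilation sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Lee and Seo for the $L^p$ boundedness of maximal Fourier multiplier operators whose dilations lie in a set of fractional dimension.
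The proof works directly at the given exponent $p$, without fractional calculus, endpoint estimates, or interpolation of function spaces.
For $p>2$, it also relaxes the summability condition on the multiplier from $\ell^2$ to $\ell^p$.
\end{abstract}

\maketitle

\section{Introduction}

Given a bounded function $m$ on $\R^d$, a non-empty set $E\subset(0,\infty)$, and $f$ in the Schwartz class $\sS$, put
$$
T_mf(x):=\int_{\R^d}e^{2\pi i x\cdot\xi}m(\xi)\wh f(\xi)\dd\xi,
\qquad
\cM_m^Ef(x):=\sup_{t\in E}\big|T_{m(t\,\cdot\,)}f(x)\big|.
$$
This paper concerns the amount of smoothness of $m$ that makes $\cM_m^E$ bounded on $L^p(\R^d)$.

Smoothness is measured on dyadic annuli.
Fix $\phi\in\sS$ with $\wh\phi(\xi)=1$ for $|\xi|\le1$ and $\wh\phi(\xi)=0$ for $|\xi|\ge2$, and set
$\wh\psi:=\wh\phi-\wh\phi(2\,\cdot\,)$ and $\wh\psi_l:=\wh\psi(2^{-l}\,\cdot\,)$.
The Besov norm $\|g\|_{B^s_q}$ is the $\ell^q$ norm of the sequence formed by $\|\phi*g\|_q$ and $2^{ls}\|\psi_l*g\|_q$, $l\geq1$.
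The class $\Sigma^r(B_q^s)$ consists of the distributions $m$ on $\R^d\setminus\{0\}$ for which
$$
\|m\|_{\Sigma^r(B^s_q)}:=\Big(\sum_{j\in\Z}\big\|m(2^j\,\cdot\,)\wh\psi\,\big\|_{B^s_q}^r\Big)^{1/r}<\infty.
$$

For $E=(0,\infty)$, conditions of this type go back to Dappa--Trebels \cite{DT}.
Christ--Grafakos--Honz\'ik--Seeger \cite{CGHS} showed that a uniform bound in $j$ does not suffice, although very slow decay does when $m$ is smooth enough (see also \cite{GHS}).
Lee--Seo \cite[Theorem~1.1]{LS1} proved the following result for rougher multipliers.

\begin{theoremA}
If $1<p<\infty$, $\frac1{p_0}=|\frac12-\frac1p|$, and $m\in\Sigma^2(B^s_{p_0})$ for some $s>\frac d{p_0}+\frac12$, then $\cM_m^{(0,\infty)}$ is bounded on $L^p(\R^d)$.
\end{theoremA}

A thinner set $E$ requires less smoothness.
Write $E_k:=(2^{-k}E)\cap[1,2]$, let $N(E_k,\delta)$ count the intervals $[n\delta,(n+1)\delta]$, $n\in\mathbb N$, that meet $E_k$, and define
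$$
\kappa(E):=\limsup_{\delta\to0}\,\sup_{k\in\Z}\frac{\log N(E_k,\delta)}{-\log\delta}\in[0,1].
$$
Seeger--Wainger--Wright \cite{SWW} found that this number determines the critical exponent for spherical means, and Duoandikoetxea--Vargas \cite{DV} used it for multipliers of limited decay.
The next theorem is the main result of Lee--Seo \cite[Theorem~1.1]{LS2}, and our aim is to prove it in a simple way.
It is stated there for $\kappa(E)<1$.
We do not need this restriction, so Theorem~A is proved at the same time.

\begin{theorem}\label{thm_main}
Let $1<p<\infty$, $\frac1{p_0}=|\frac12-\frac1p|$, $E\subset(0,\infty)$, and
$$
s>\frac d{p_0}+\frac{\kappa(E)}2.
$$
Then for all $m\in\Sigma^2(B^s_{p_0})$ and $f\in\sS$,
$$
\|\cM_m^Ef\|_p\lesssim\|m\|_{\Sigma^2(B^s_{p_0})}\|f\|_p.
$$
\end{theorem}

\begin{remark}\label{rmk_main}
When $2<p<\infty$, a small change in the argument gives
\begin{equation}\label{ineq_large_p}
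\|\cM_m^Ef\|_p\lesssim\|m\|_{\Sigma^p(B^s_{p_0})}\|f\|_p
\quad\text{for}\quad s>\frac d{p_0}+\frac{\kappa(E)}p\,;
\end{equation}
see Subsection~\ref{subsec_large_p}.
In \cite[Remark~1]{LS2}, this range of $s$ is obtained for the smaller class $\Sigma^2(B^s_{p_0})$, by interpolation with a $BMO$ estimate from \cite{CGHS}.
\end{remark}

The only earlier proof of Theorem~\ref{thm_main} that we know is the one in \cite{LS2}.
It dominates $\cM_m^E$ by a weighted square function, using Riemann--Liouville derivatives and a description of the Minkowski dimension by distance integrals.
The square function is estimated on $L^2$, on $H^1$, and from $L^\infty$ to $BMO$.
These bounds are joined by bilinear complex interpolation, which requires the interpolation theory of the spaces $\Sigma^2(B^s_q)$ and the action of a fractional derivative on them.

None of these steps occurs below.
We cut the kernel of each $m(2^j\,\cdot\,)\wh\psi$ into pieces supported in $|x|\lesssim2^l$.
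By the definition of the Besov norm, the $l$-th piece carries a factor $2^{-ls}$.
It costs about $2^{ld/p_0}$ on $L^p(\ell^2)$, by the H\"older and Hausdorff--Young inequalities on cubes.
It varies with the dilation at scale $2^{-l}$, so only about $2^{l\kappa(E)}$ dilations in each dyadic interval matter, and they cost $2^{l\kappa(E)/2}$ in a square sum.
What remains is a geometric series.
The only results we quote are the three textbook inequalities of Subsection~\ref{subsec_classical}, and they involve neither $m$ nor $E$.

The individual devices are known; our contribution is to combine them so that they give the full theorem.
The decomposition of the kernel is used together with the fundamental theorem of calculus in \cite{CGHS}, and covering $E$ at the matching scale is the method of \cite{SWW,DV}.
Lemma~\ref{lem_vector} adapts the localization to cubes in Fefferman \cite{Fe}, in the weighted form used by Christ \cite{Ch} for Bochner--Riesz means, with the Hausdorff--Young inequality in place of the restriction theorem.
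The passage from weighted to vector-valued bounds is as in C\'ordoba--Fefferman \cite{CF}.
Deleaval--Kriegler \cite{DK} derive maximal estimates for spectral multipliers from vector-valued bounds and Littlewood--Paley theory, for $E=(0,\infty)$ and under an $\ell^1$ condition with more derivatives.

\subsubsection*{Notation}
The constants implicit in $\lesssim$ depend only on $d$, the exponents, the set $E$, and the fixed cut-off functions.
For a countable family of functions, $\|(g_\nu)_\nu\|_{L^p(\ell^2)}:=\|(\sum_\nu|g_\nu|^2)^{1/2}\|_p$.
We always have $1<p<\infty$ and $\frac1{p_0}=|\frac12-\frac1p|$, so that $2<p_0\le\infty$.

\section{Preliminaries}

\subsection{Multipliers with compactly supported kernels}
Let $\sS_R$ be the space of $a\in\sS$ such that $\wh a$, or equivalently the kernel of $T_a$, is supported in $\{|x|\le R\}$.
It is preserved by conjugation, differentiation, and multiplication by polynomials, and $\sS_R\cdot\sS_{R'}\subset\sS_{R+R'}$.
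For $a\in\sS_R$, $\lambda>0$, and $1\le r\le\infty$, we have
\begin{equation}\label{scaling}
a(\lambda\,\cdot\,)\in\sS_{\lambda R},\qquad
(\lambda R)^{d/r}\|a(\lambda\,\cdot\,)\|_r=R^{d/r}\|a\|_r.
\end{equation}
Since $a=a*R^d\phi(R\,\cdot\,)$, Young's inequality gives Bernstein's inequalities
\begin{equation}\label{bernstein}
\|a\|_\infty\lesssim R^{d/r}\|a\|_r,\qquad\|\nabla a\|_r\lesssim R\|a\|_r.
\end{equation}

\subsection{Classical inequalities}\label{subsec_classical}
The following facts can be found in \cite[Proposition~2.2.16, Theorem~2.1.6, and Proposition~6.1.4]{Gr}.
\begin{enumerate}
\item (Hausdorff--Young) $\|\wh g\|_r\le\|g\|_{r'}$ for $2\le r\le\infty$.
\item (Hardy--Littlewood) If $1\le q<r\le\infty$, then $\|M_qw\|_r\lesssim\|w\|_r$, where $M_qw(x)$ is the supremum of $(|Q|^{-1}\int_Q|w|^q)^{1/q}$ over cubes $Q\ni x$.
\item (Littlewood--Paley) If $\chi\in C_c^\infty(\R^d\setminus\{0\})$ is real-valued and $P_n:=T_{\chi(2^{-n}\,\cdot\,)}$, $n\in\Z$, then
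\begin{equation}\label{LP}
\|(P_nf_\nu)_{\nu,n}\|_{L^p(\ell^2)}\lesssim\|(f_\nu)_\nu\|_{L^p(\ell^2)}.
\end{equation}
\end{enumerate}
The dual form of \eqref{LP} is
\begin{equation}\label{LP_dual}
\Big\|\Big(\sum_nP_ng_{\nu,n}\Big)_\nu\Big\|_{L^p(\ell^2)}\lesssim\|(g_{\nu,n})_{\nu,n}\|_{L^p(\ell^2)}.
\end{equation}
By Fatou's lemma, it applies whenever the sums over $n$ converge pointwise.

\section{Proof of Theorem~\ref{thm_main}}

\subsection{Useful lemmas}
In both lemmas, $2<q<p_0$ and $\nu$ runs over a countable set.
The first one accounts for the term $d/p_0$ in the theorem.

\begin{lemma}\label{lem_vector}
Let $a_\nu\in\sS_{R_\nu}$, $A_\nu:=R_\nu^{d/q}\|a_\nu\|_q$, and $g_\nu\in L^p$. Then
$$
\|(T_{a_\nu}g_\nu)_\nu\|_{L^p(\ell^2)}\lesssim\|(A_\nu g_\nu)_\nu\|_{L^p(\ell^2)}.
$$
\end{lemma}

\begin{proof}
We may assume that the family is finite and that all $A_\nu=1$.
The adjoint of $T_a$ is $T_{\overline a}$, and $p$ and $p'$ have the same $p_0$.
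By duality, we may therefore assume $p\ge2$, so that $\frac12=\frac1p+\frac1{p_0}$.

Let $w\in L^{p_0}$, $g\in L^p$, and $a\in\sS_R$ with $R^{d/q}\|a\|_q=1$.
Tile $\R^d$ by cubes $Q$ of side $R$.
On $Q$ we have $T_ag=T_ag_Q$, where $g_Q:=g1_{3Q}$.
Define $r$ by $\frac1r=\frac12-\frac1q$, so that $\frac1{r'}=\frac12+\frac1q$.
The H\"older and Hausdorff--Young inequalities give
$$
\|wT_ag\|_{L^2(Q)}
\le\|w\|_{L^q(Q)}\|T_ag_Q\|_r
\le\|w\|_{L^q(Q)}\|a\,\wh{g_Q}\|_{r'}
\le\|w\|_{L^q(Q)}\|a\|_q\|g_Q\|_2.
$$
Since $\|w\|_{L^q(Q)}\le(3R)^{d/q}M_qw(x)$ for every $x\in3Q$, the right-hand side is at most $3^{d/q}\|gM_qw\|_{L^2(3Q)}$.
Squaring and summing over $Q$, we get
$$
\|wT_ag\|_2\lesssim\|gM_qw\|_2.
$$
Apply this to each pair $(a_\nu,g_\nu)$ and sum the squares. As $q<p_0$,
$$
\Big\|w\Big(\sum_\nu|T_{a_\nu}g_\nu|^2\Big)^{1/2}\Big\|_2
\lesssim\Big\|\Big(\sum_\nu|g_\nu|^2\Big)^{1/2}M_qw\Big\|_2
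\lesssim\|(g_\nu)_\nu\|_{L^p(\ell^2)}\|w\|_{p_0}.
$$
The supremum of the left-hand side over $\|w\|_{p_0}\le1$ is $\|(T_{a_\nu}g_\nu)_\nu\|_{L^p(\ell^2)}$.
\end{proof}

The second lemma puts the dyadic frequencies together.

\begin{lemma}\label{lem_max}
Let $\chi$ be as in \eqref{LP}, and let $a_{\nu,n}\in\sS_R$ satisfy
\begin{equation}\label{hyp}
\sum_\nu\|a_{\nu,n}\|_q^2\le A^2\quad\text{for every }n\in\Z.
\end{equation}
Put $\mu_\nu(\xi):=\sum_{n\in\Z}(\chi^2a_{\nu,n})(2^{-n}\xi)$. Then for $f\in\sS$,
$$
\Big\|\sup_\nu|T_{\mu_\nu}f|\Big\|_p\lesssim R^{d/q}A\,\|f\|_p.
$$
\end{lemma}

\begin{proof}
The terms of $\mu_\nu$ are uniformly bounded by \eqref{bernstein}, and their supports have bounded overlap.
Hence $T_{\mu_\nu}f=\sum_nP_nT_{a_{\nu,n}(2^{-n}\,\cdot\,)}P_nf$ pointwise.
By \eqref{LP_dual}, followed by Lemma~\ref{lem_vector} and \eqref{scaling},
\begin{equation}\label{square}
\|(T_{\mu_\nu}f)_\nu\|_{L^p(\ell^2)}
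\lesssim R^{d/q}\Big\|\Big(\sum_n\sum_\nu\|a_{\nu,n}\|_q^2\,|P_nf|^2\Big)^{1/2}\Big\|_p.
\end{equation}
The left-hand side dominates $\|\sup_\nu|T_{\mu_\nu}f|\|_p$.
The right-hand side is $\lesssim R^{d/q}A\|f\|_p$ by \eqref{hyp} and \eqref{LP}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}\label{subsec_proof}
Choose $q\in(2,p_0)$ and $\gamma>\kappa(E)$ with
\begin{equation}\label{choice}
s>\frac dq+\frac\gamma2.
\end{equation}
Put $m_j:=m(2^j\,\cdot\,)\wh\psi$ and $c_j:=\|m_j\|_{B^s_{p_0}}$, and normalize $m$ so that $\sum_jc_j^2=1$.

We begin by decomposing the multiplier.
Let $m_{j,0}:=\phi*m_j$ and $m_{j,l}:=\psi_l*m_j$ for $l\ge1$.
These are Schwartz functions because $m_j$ has compact support, and
\begin{equation}\label{pieces}
m_{j,l}\in\sS_{2^{l+1}},\qquad\|m_{j,l}\|_{p_0}\le2^{-ls}c_j.
\end{equation}
By \eqref{bernstein}, $\|m_{j,l}\|_\infty\lesssim2^{-l(s-d/p_0)}$.
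Thus $m_j=\sum_{l\geq0}m_{j,l}$ uniformly in $\xi$ and $j$, and $m=\sum_jm_j(2^{-j}\,\cdot\,)$ is a bounded continuous function on $\R^d\setminus\{0\}$.

To localize $m_{j,l}$ while keeping its kernel compactly supported, fix a real $h\in\sS_1$ that is positive on $\{|\xi|\le4\}$.
For instance, take the Fourier transform of an even non-negative bump function supported in $\{|x|\le\frac1{20}\}$.
Dividing a smooth cut-off by $\sqrt h$, we obtain a real $\chi\in C_c^\infty(\{\frac18<|\xi|<4\})$ such that $\chi^2h=1$ on $\{\frac14\le|\xi|\le2\}$.
For $u\in[1,2]$, define
$$
a^l_{j,u}(\xi):=h(\xi)\,m_{j,l}(u\xi),\qquad
\mu^l_{k,u}(\xi):=\sum_{n\in\Z}(\chi^2a^l_{n+k,u})(2^{-n}\xi).
$$
Since $\chi^2h=1$ on the support of $m_j(u\,\cdot\,)$, we have
\begin{equation}\label{decomposition}
m(2^ku\xi)=\sum_{n\in\Z}m_{n+k}(u2^{-n}\xi)=\sum_{l\ge0}\mu^l_{k,u}(\xi),
\end{equation}
where the last series converges uniformly in $\xi\ne0$.

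The function $a^l_{j,u}$ and its derivative $\partial_ua^l_{j,u}(\xi)=h(\xi)\,\xi\cdot(\nabla m_{j,l})(u\xi)$ both belong to $\sS_{2^{l+3}}$.
Since $q<p_0$ and $h$ is a Schwartz function, H\"older's inequality, \eqref{bernstein}, and \eqref{pieces} yield
\begin{equation}\label{size}
\|a^l_{j,u}\|_q+2^{-l}\|\partial_ua^l_{j,u}\|_q
\lesssim\|m_{j,l}\|_{p_0}+2^{-l}\|\nabla m_{j,l}\|_{p_0}
\lesssim2^{-ls}c_j.
\end{equation}

Now fix $l$ and discretize $E$ at scale $2^{-l}$. Let
$$
I:=\big\{(k,u):k\in\Z,\ u\in2^{-l}\Z\cap[1,2),\ [u,u+2^{-l}]\cap E_k\ne\emptyset\big\}.
$$
Each $k$ occurs in at most $\min\{2^l,N(E_k,2^{-l})\}\lesssim2^{l\gamma}$ pairs of $I$, uniformly in $k$ and $l$, because $\gamma>\kappa(E)$.
Write $F^l_k(u):=T_{\mu^l_{k,u}}f$.
By \eqref{size} and \eqref{bernstein}, $\partial_u\mu^l_{k,u}(\xi)$ is bounded in $(u,\xi)$, so we may differentiate under the integral sign to get $\partial_uF^l_k(u)=T_{\partial_u\mu^l_{k,u}}f$.
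The fundamental theorem of calculus then gives, at every point of $\R^d$,
\begin{equation}\label{ftc}
\sup_{k\in\Z}\sup_{u\in E_k}|F^l_k(u)|
\le\sup_{(k,u)\in I}|F^l_k(u)|+\int_0^{2^{-l}}\sup_{(k,u)\in I}|\partial_uF^l_k(u+v)|\dd v.
\end{equation}
For every $n\in\Z$ and $0\le v\le2^{-l}$, \eqref{size} implies
\begin{equation}\label{count}
\sum_{(k,u)\in I}\Big(\|a^l_{n+k,u}\|_q+2^{-l}\|\partial_ua^l_{n+k,u+v}\|_q\Big)^2
\lesssim2^{l\gamma}2^{-2ls}\sum_kc_{n+k}^2=2^{l(\gamma-2s)}.
\end{equation}
Hence Lemma~\ref{lem_max}, with $\nu=(k,u)\in I$ and $R=2^{l+3}$, applies to both suprema on the right of \eqref{ftc}.
For the first we have $A\lesssim2^{l(\gamma/2-s)}$.
For the second $A$ is $2^l$ times as large, and this factor is cancelled by the length of the interval of integration.
Since $E=\bigcup_k2^kE_k$, we conclude from \eqref{decomposition} and Minkowski's inequality that
$$
\|\cM_m^Ef\|_p
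\le\sum_{l\ge0}\Big\|\sup_{k\in\Z}\sup_{u\in E_k}|F^l_k(u)|\Big\|_p
\lesssim\sum_{l\ge0}2^{l(\frac dq+\frac\gamma2-s)}\|f\|_p.
$$
The series converges by \eqref{choice}, and Theorem~\ref{thm_main} is proved.
\qed

\subsection{Estimate \eqref{ineq_large_p}}\label{subsec_large_p}
This subsection is needed only for Remark~\ref{rmk_main}.
For $p>2$, Lemma~\ref{lem_max} remains true when \eqref{hyp} is weakened to $\sum_\nu\|a_{\nu,n}\|_q^p\le A^p$.
To see this, apply \eqref{square} to one $\nu$ at a time, and then use the triangle inequality in $\ell^{p/2}$ and \eqref{LP}:
\begin{align*}
\Big\|\sup_\nu|T_{\mu_\nu}f|\Big\|_p^p
\le\sum_\nu\|T_{\mu_\nu}f\|_p^p
&\lesssim R^{dp/q}\int_{\R^d}\sum_\nu\Big(\sum_n\|a_{\nu,n}\|_q^2|P_nf|^2\Big)^{p/2}\dd x\\
&\le R^{dp/q}A^p\int_{\R^d}\Big(\sum_n|P_nf|^2\Big)^{p/2}\dd x\\
&\lesssim R^{dp/q}A^p\|f\|_p^p.
\end{align*}
Now repeat Subsection~\ref{subsec_proof} with the normalization $\sum_jc_j^p=1$, and with $q$ and $\gamma$ chosen so that $s>\frac dq+\frac\gamma p$.
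With $p$-th powers in place of squares, the sum in \eqref{count} is $\lesssim2^{l(\gamma-ps)}$, so that $A\lesssim2^{l(\gamma/p-s)}$.
The final series becomes $\sum_l2^{l(d/q+\gamma/p-s)}$, which converges.
This proves \eqref{ineq_large_p}.
\qed

\end{document}
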